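\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\dy}{{\sf d}_{\rm Y}}
\newcommand{\D}{{\sf D}}
\newcommand{\B}{{\sf B}}
\newcommand{\T}{{\sf T}}
\newcommand{\J}{{\sf J}}
\newcommand{\h}{{\sf h}}
\newcommand{\bary}{{\sf b}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\LIP}{{\rm LIP}_{bs}}
\newcommand{\lip}{{\rm lip}_a}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\eps}{\varepsilon}
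\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Gamma-convergence of Dirichlet energies of maps]
{Gamma-convergence of Dirichlet energies of maps from
\(\RCD(K,\infty)\) spaces to \(\CAT(0)\) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Dirichlet energies of maps from \(\RCD(K,\infty)\) spaces to \(\CAT(0)\)
spaces are shown to \(\Gamma\)-converge when both the source and the target
vary, with no bound on their dimensions. Harmonic maps and harmonic map heat
flows pass to the limit. The same method yields the sharp Bakry--\'Emery
estimate for the flow and a Bochner inequality for non-harmonic maps. We also
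prove that \(\RCD(K,\infty)\) spaces are infinitesimally Hilbertian with
respect to every measure.
\end{abstract}
\maketitle

\section{Introduction}
The Cheeger energy \cite{Che99} does not depend continuously on the underlying
metric measure space, but it does so in two important situations: when the
distances increase to the limit one, by Lu\v ci\'c--Pasqualetto \cite{LP21},
and under a uniform lower Ricci bound, by Gigli--Mondino--Savar\'e
\cite{GMS15}. Both results concern real-valued functions. The first one serves
to produce metric spaces that are infinitesimally Hilbertian for every measure,
a property which is of interest mainly because such spaces are good
\emph{targets} for Sobolev maps \cite{LP20,DGPS21}. This paper establishes the
stability theory for the maps themselves, in the setting of Eells and Sampson:
a lower Ricci bound on the source and non-positive curvature of the target.

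Specifically, let \(\X_n\) be \(\RCD(K,\infty)\) spaces converging to
\(\X_\infty\) in the pointed measured Gromov sense. Let \(\Y_n\) and
\(\Y_\infty\) be \(\CAT(0)\) spaces such that each point of \(\Y_\infty\) is a
limit of points of \(\Y_n\). Our main result (Theorem \ref{thm:main}) states
that the energies
\[
\E(u)=\frac12\int|\d u|^2\,\d\mm_n,\qquad u\colon\X_n\to\Y_n,
\]
\(\Gamma\)-converge to the energy of maps from \(\X_\infty\) to \(\Y_\infty\),
and that their resolvents and gradient flows converge as well. Here and
throughout, \(|\d u|\) is the \emph{Hilbert--Schmidt} norm of the differential,
so that on \(\RCD(K,N)\) spaces \(\E\) is the Korevaar--Schoen energy
\cite{KS93,GT21} up to normalisation. Collapsing is allowed, and none of the
spaces has to be locally compact. It follows that limits of harmonic maps are
harmonic, with no loss of energy (Corollary \ref{cor:harm}). For positively
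curved targets the theorem is false, even for maps from non-collapsing
Ricci-flat manifolds to \(\R{\rm P}^3\) (Example \ref{ex:K3}).

The method also gives sharp estimates on a fixed space. In Theorem
\ref{thm:BE} we compare the harmonic map heat flow \(\h_t\) with the linear heat
flow \(P_t\), obtaining
\[
|\d\h_tu|\leq e^{-Kt}P_t|\d u|,
\]
together with a dimension-free \(L^\infty\)-to-Lipschitz regularisation. From
this we deduce the sharp Poincar\'e inequality for \(\CAT(0)\)-valued maps when
\(K>0\) (Corollary \ref{cor:poinc}) and, in Theorem \ref{thm:bochner}, the weak
form of
\[
\Delta\frac{|\d u|^2}{2}\geq\big|\nabla|\d u|\big|^2
+\la\d u,\d\Delta u\ra+K|\d u|^2
\]
for all maps \(u\colon\X\to\Y\) in the domain of the Laplacian. Gigli asked in
\cite[Introduction]{Gig23} whether such an inequality can be proved for
non-harmonic maps. Finally, Theorem \ref{thm:UIH} shows that
\(\RCD(K,\infty)\) spaces are infinitesimally Hilbertian for every measure.
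This was left open by N\'u\~nez-Zimbr\'on--Pasqualetto--Soultanis \cite{NPS25},
who settled the finite-dimensional case by means of the splitting theorem.
\medskip

The variational convergence of energies of maps between varying spaces was
first studied by Kuwae--Shioya \cite{KuS08}. Their compactness results provide
subsequential limit functionals, whereas the point here is to identify the limit
with the energy of the limit spaces. Honda--Sire \cite{HS21} investigated the
behaviour of approximate energies for finite-dimensional \(\RCD\) sources and
targets. As for gradient estimates, Bochner-type inequalities on \(\RCD(K,N)\)
spaces were proved for harmonic maps by Gigli \cite{Gig23} and Mondino--Semola
\cite{MS22}, and for the heat flow by Han--Zhang--Zhu \cite{HZZ26}; see
\cite{LSSW26,ZZ26} for flows on smooth sources. The inequalities in
\cite{Gig23,MS22,HZZ26} involve the pointwise Lipschitz constant in place of
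the energy density, and require \(N<\infty\). On the other hand they are local,
while our estimates concern maps defined on the whole space.
\medskip

Everything that we prove about maps rests on an approximation result
(Proposition \ref{prop:approx}). Following Jost \cite{Jos94} and Sturm
\cite{Stu05}, consider the non-local energy \(\E_t\) built from the heat kernel,
and the map \(\B_tu\) obtained by taking barycentres of \(u\) with respect to
the heat kernel. We show that
\[
c_t^{-1}\,\E(\B_tu)\leq\E_t(u)\leq c_t\,\E(u),
\]
where \(c_t\) depends only on \(K\) and \(t\), and \(c_t\to1\) as
\(t\searrow0\). Thus \(\E\) is approximated by zeroth-order functionals,
uniformly over all sources and targets. The second inequality is modelled on
Pisier's Gaussian inequality \cite{Pis86} and on the semigroup argument of
\cite{IHV20}. The first one depends on a Hilbert--Schmidt bound for the
derivative of the barycentre with respect to the weights.

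\section{Preliminaries}
Metric measure spaces are complete and separable, and their measures are Borel
and finite on bounded sets. We write \(\LIP(\X)\) for the Lipschitz functions
with bounded support, and \(\lip(f)(x)\) for the limit as \(r\searrow0\) of the
Lipschitz constant of \(f\) on \(B_r(x)\). The Cheeger energy \(\Ch_\mu\) of
\((\X,\sfd,\mu)\) is the \(L^2(\mu)\)-relaxation of
\(\LIP(\X)\ni f\mapsto\frac12\int\lip(f)^2\,\d\mu\). The space is
infinitesimally Hilbertian if \(\Ch_\mu\) satisfies the parallelogram rule.

Let \((\X,\sfd,\mm)\) be an \(\RCD(K,\infty)\) space, always with
\({\rm spt}(\mm)=\X\). We use the first-order calculus of \cite{Gig18}.
Functions in the Sobolev class \(S^2(\X)\) have a gradient in the Hilbert module
\(L^2(T\X)\), and \(W^{1,2}(\X)=S^2(\X)\cap L^2(\mm)\). The gradient is local,
obeys the chain rule, and is closed: if \(f_n\to f\) a.e.\ and \((\nabla f_n)\)
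is bounded in \(L^2(T\X)\), then \(f\in S^2(\X)\) and
\(\nabla f_n\rightharpoonup\nabla f\). If \(f\in W^{1,2}(\X)\) and
\(|\nabla f|\leq L\), then \(f\) has an \(L\)-Lipschitz representative.

The heat flow is given by \(P_tf(x)=\int f\,\d p_{t,x}\). The probability
measures \(p_{t,x}\ll\mm\) are defined for all \(x\) and converge narrowly to
\(\delta_x\) as \(t\searrow0\). The measure
\(\d\pi_t(x,x')\coloneqq\d p_{t,x}(x')\,\d\mm(x)\) is symmetric. Setting
\(a_t\coloneqq2\int_0^te^{2Ks}\,\d s\), the following facts hold for \(t>0\).
\begin{itemize}
\item[(H1)] \(a_t|\nabla P_tf|^2\leq P_t(f^2)-(P_tf)^2\) a.e., for every
\(f\in L^2(\mm)\).
\item[(H2)] If \(f\in\LIP(\X)\), then \(P_tf\) is Lipschitz,
\(P_t(|\nabla f|^2)\) is continuous, and
\(\lip(P_tf)^2\leq e^{-2Kt}P_t(|\nabla f|^2)\) at every point.
\item[(H3)] There is a bounded linear operator \(H_t\) on \(L^2(T\X)\) with
\(H_t\nabla f=\nabla P_tf\) for \(f\in W^{1,2}(\X)\) and
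\(|H_tv|\leq e^{-Kt}P_t|v|\) a.e.\ for \(v\in L^2(T\X)\).
\end{itemize}
For (H1) and (H2) see \cite{AGS14,AGMR15,AGS15}. There (H2) is stated for the
slope; it extends to \(\lip\) because the right-hand side is continuous and
\(\X\) is a length space. In (H3), \(H_t\) is the Hodge heat flow of
\cite{Gig18}, and the bound is the Hess--Schrader--Uhlenbrock inequality proved
by Braun \cite{Bra22}. Only (H1) is needed for Theorem \ref{thm:main}.
\medskip

Targets \((\Y,\dy)\) are complete separable \(\CAT(0)\) spaces with a base
point \(o\); we refer to \cite{BH99,Stu03}. Denote by \(s\mapsto[y,z]_s\),
\(s\in[0,1]\), the geodesic from \(y\) to \(z\). The distance is jointly convex,
projections onto closed convex sets are \(1\)-Lipschitz, and
\begin{gather}
\dy^2(y',[y,z]_s)\leq(1-s)\,\dy^2(y',y)+s\,\dy^2(y',z)-s(1-s)\,\dy^2(y,z),
\label{eq:cat}\\
\dy^2(y,z')+\dy^2(y',z)-\dy^2(y,z)-\dy^2(y',z')\leq2\,\dy(y,y')\,\dy(z,z').
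\label{eq:quad}
\end{gather}
The latter says that \(\dy^2(\cdot,z')-\dy^2(\cdot,z)\) is
\(2\dy(z,z')\)-Lipschitz. If \(\nu\) is a probability measure with finite second
moment, then \(z\mapsto\int\dy^2(z,\cdot)\,\d\nu\) attains its minimum
\(\Var(\nu)\) at a unique point \(\bary(\nu)\), the barycentre. With \(W_1\)
the Kantorovich distance, one has
\begin{equation}\label{eq:bar}
\dy^2(z,\bary(\nu))+\Var(\nu)\leq\int\dy^2(z,\cdot)\,\d\nu,\qquad
\dy(\bary(\mu),\bary(\nu))\leq W_1(\mu,\nu).
\end{equation}
The space \(L^2(\X;\Y)\) of Borel maps with \(\dy(u,o)\in L^2(\mm)\) is a
complete \(\CAT(0)\) space with the distance
\(\D(u,v)\coloneqq\|\dy(u,v)\|_{L^2(\mm)}\), and its geodesics are
\(s\mapsto[u,v]_s\). Its elements with finitely many values are called simple;
they are dense.
\medskip

We now define the energy. Vector fields \(v_1,\dots,v_k\) form a \emph{Bessel
family} if \(|\sum c_iv_i|^2\leq\sum c_i^2\) a.e.\ for all \(c\in\R^k\).
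Equivalently, \(\sum\la w,v_i\ra^2\leq|w|^2\) a.e.\ for all vector fields \(w\).
A set \(\F\subseteq S^2(\X)\) is \emph{controlled} by a non-negative
\(G\in L^2(\mm)\) if
\begin{equation}\label{eq:contr}
\sum_{i=1}^k\la\nabla f_i,v_i\ra^2\leq G^2\quad\text{a.e.}
\end{equation}
for all \(k\), all \(f_1,\dots,f_k\in\F\) and all Bessel families. In particular
\(|\nabla f|\leq G\) for \(f\in\F\). We let \(W^{1,2}(\X;\Y)\) consist of those
\(u\in L^2(\X;\Y)\) for which the set
\(\{\varphi\circ u:\varphi\colon\Y\to\R\text{ is \(1\)-Lipschitz}\}\) is
controlled by some \(G\). The least such \(G\) is denoted by \(|\d u|\), and
\[
\E(u)\coloneqq\frac12\int|\d u|^2\,\d\mm\quad\text{if }u\in W^{1,2}(\X;\Y),
\qquad\E(u)\coloneqq+\infty\quad\text{otherwise}.
\]
The definition makes sense for any metric target. By locality,
\(|\d u|=|\d v|\) a.e.\ on \(\{u=v\}\).

\begin{remark}
This is the classical description of the Hilbert--Schmidt norm as a
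\(2\)-summing norm. For \(\Y=\R\) it gives \(|\d u|=|\nabla u|\). On an
\(\RCD(K,N)\) space of essential dimension \(n\), a Sobolev map into a
\(\CAT(0)\) space has an approximate metric differential \({\rm md}\), which is
a Hilbertian seminorm \cite{GT21,DGPS21} and is the supremum of the
differentials of the functions \(\varphi\circ u\). The supremum of
\(\sum{\rm md}(v_i)^2\) over Bessel families is the trace of \({\rm md}^2\).
Hence \(|\d u|^2\) is \(n+2\) times the average of \({\rm md}^2\) on the unit
ball, which is the Korevaar--Schoen integrand of \cite{GT21}. Our proofs do not
use this identification.
\end{remark}

Controlled sets obey three rules.
\begin{itemize}
\item[(R1)] If \(\F,\F'\) are controlled by \(G,G'\) and \(a,a'\geq0\), then
\(a\F+a'\F'\) is controlled by \(aG+a'G'\).
\item[(R2)] If \(\F\) is controlled by \(G\), so is the lattice generated by the
functions \(\pm f+c\), with \(f\in\F\) and \(c\in\R\).
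\item[(R3)] If \(\F_n\) is controlled by \(G_n\) and \(G_n\rightharpoonup G\) in
\(L^2(\mm)\), then the set of finite a.e.\ limits of sequences \(f_n\in\F_n\) is
controlled by \(G\).
\end{itemize}
Indeed, (R1) is the Minkowski inequality and (R2) follows from locality. For
(R3), write \eqref{eq:contr} as \(\sum c_i\la\nabla f_i,v_i\ra\leq G\) for all
unit vectors \(c\in\R^k\), and use that the gradient is closed. As a special
case of (R3),
\begin{equation}\label{eq:lsc}
\D(u_n,u)\to0,\quad|\d u_n|\leq G_n\rightharpoonup G\qquad\Longrightarrow\qquad
u\in W^{1,2}(\X;\Y),\quad|\d u|\leq G.
\end{equation}
The next lemma uses the approximation of Lipschitz functions by lattice
combinations of distance functions, as in \cite[Section 3]{LP21}.

\begin{lemma}\label{lem:dom}
Let \(\F\) be a countable set of Borel functions controlled by \(G\). Suppose
that, outside a null set, \(\varrho(x,x')\coloneqq\sup_{f\in\F}|f(x)-f(x')|\) is
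a finite and separable pseudodistance. Let \(u\in L^2(\X;\Y)\) satisfy
\(\dy(u(x),u(x'))\leq\varrho(x,x')\) for all \(x,x'\) in a Borel set \(A\). If
\(\mm(\X\setminus A)=0\), then \(u\in W^{1,2}(\X;\Y)\). Whenever
\(u\in W^{1,2}(\X;\Y)\), one has \(|\d u|\leq G\) a.e.\ on \(A\).
\end{lemma}
\begin{proof}
Discard the null set and take a \(\varrho\)-dense sequence \((x_j)\) in \(A\).
For \(\varphi\) \(1\)-Lipschitz, the function
\(g_\varphi\coloneqq\inf_j\big(\varphi(u(x_j))+\varrho(\cdot,x_j)\big)\) is
finite and equals \(\varphi\circ u\) on \(A\). Applying (R2) and (R3) twice, we
see that the set of all \(g_\varphi\) is controlled by \(G\). Both claims follow
by locality.
\end{proof}
To apply the lemma, fix a countable symmetric set \(\Lambda\) which is dense,
for pointwise convergence, among the \(1\)-Lipschitz functions on \(\Y\)
vanishing at \(o\). By Kantorovich duality,
\(W_1(\mu,\nu)=\sup_{\varphi\in\Lambda}\int\varphi\,\d(\mu-\nu)\); in particular
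\(\dy(y,z)=\sup_{\varphi\in\Lambda}(\varphi(y)-\varphi(z))\). Recall also that
\(W_1\) is separable.

\begin{lemma}\label{lem:glue}
Let \(u,v\in W^{1,2}(\X;\Y)\), and let \(\eta\colon\X\to[0,1]\) be constant or
belong to \(\LIP(\X)\). Then \(w\coloneqq[u,v]_\eta\in W^{1,2}(\X;\Y)\) and
\[
|\d w|\leq(1-\eta)|\d u|+\eta|\d v|+|\nabla\eta|\,\dy(u,v).
\]
\end{lemma}
\begin{proof}
By projecting onto large balls centred at \(o\) and using \eqref{eq:lsc}, we may
assume that \(u,v\) are bounded. On a set \(A\) where \(1-\eta\leq\alpha\),
\(\eta\leq\beta\) and \(\dy(u,v)\leq\gamma\), convexity of the distance gives
\[
\dy(w(x),w(x'))\leq\alpha\,\dy(u(x),u(x'))+\beta\,\dy(v(x),v(x'))
+\gamma|\eta(x)-\eta(x')|.
\]
The right-hand side is the pseudodistance associated with the functions
\(\alpha\,\varphi\circ u+\beta\,\psi\circ v\pm\gamma\eta\), for
\(\varphi,\psi\in\Lambda\). These are controlled by
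\(\alpha|\d u|+\beta|\d v|+\gamma|\nabla\eta|\). Apply Lemma \ref{lem:dom} first
with \(A=\X\), and then on sets where \(\eta\) and \(\dy(u,v)\) have arbitrarily
small oscillation.
\end{proof}

Thus \(\E\) is convex and lower semicontinuous, and its domain is dense by
Corollary \ref{cor:KS} below. We recall the theory of such functionals from
\cite{May98} and \cite[Theorems 2.4.15 and 4.0.4]{AGS08}. For \(\lambda>0\), the
functional \(\Phi_\lambda\coloneqq\E+\D^2(\cdot,u)/(2\lambda)\) has a unique
minimiser \(\J_\lambda u\), the resolvent, and
\begin{equation}\label{eq:strconv}
\D^2(w,\J_\lambda u)\leq2\lambda\big(\Phi_\lambda(w)-\min\Phi_\lambda\big)
\quad\text{for every }w.
\end{equation}
The \emph{harmonic map heat flow} \(\h_tu\coloneqq\lim_k\J_{t/k}^ku\) is a
semigroup of contractions of \(L^2(\X;\Y)\). Let \(|\partial\E|(u)\) be the
least \(L\in[0,+\infty]\) such that \(\E(w)\geq\E(u)-L\,\D(u,w)\) for all \(w\).
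Then
\begin{equation}\label{eq:flow}
\D^2(\h_tu,\J_{t/k}^ku)\leq\frac tk\,\E(u),\qquad
|\partial\E|(\h_tu)\leq\frac{\D(u,o)}t.
\end{equation}
The curve \(t\mapsto\h_tu\) and its energy are locally absolutely continuous for
\(t>0\), and its squared speed equals \(-\frac{\d}{\d t}\E(\h_tu)\) for a.e.\
\(t\).

\section{An approximation result}
In this section we approximate the energy and its resolvent by objects which
involve only the heat kernel, with errors that do not depend on the spaces. For
\(u,v\in L^2(\X;\Y)\), \(t>0\) and \(\theta\in[0,1)\), define
\begin{gather*}
e_t(u)(x)\coloneqq\frac1{2t}\int\dy^2(u(x),u(x'))\,\d p_{t,x}(x'),\qquad
\E_t(u)\coloneqq\frac12\int e_t(u)\,\d\mm,\\
\T_{t,\theta}(u,v)(x)\coloneqq
\bary\big(\theta\,\delta_{u(x)}+(1-\theta)\,v_*p_{t,x}\big),\qquad
\B_tv(x)\coloneqq\bary(v_*p_{t,x}).
\end{gather*}
From \eqref{eq:bar} and the triangle inequality we get
\begin{gather}
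\D\big(\T_{t,\theta}(u,v),\T_{t,\theta}(u',v')\big)
\leq\theta\,\D(u,u')+(1-\theta)\,\D(v,v'),\label{eq:Tlip}\\
\big\|\sqrt{e_t(u)}-\sqrt{e_t(v)}\big\|_{L^2(\mm)}\leq\sqrt{2/t}\;\D(u,v),
\qquad\D^2(\B_tu,u)\leq4t\,\E_t(u).\label{eq:elip}
\end{gather}
We need one lemma about the source and one about the target.

\begin{lemma}\label{lem:bessel}
Let \(A_0,\dots,A_N\) be a Borel partition of \(\X\) with \(\mm(A_j)<\infty\)
for \(j\geq1\), and let \(\rho_j\coloneqq P_t\one_{A_j}\). Then, at a.e.\ point,
\begin{equation}\label{eq:fisher}
a_t\Big|\sum_{j=0}^Nc_j\nabla\rho_j\Big|^2\leq\sum_{j=0}^Nc_j^2\rho_j
\quad\text{for every }c\in\R^{N+1}.
\end{equation}
In particular, the fields \(\sqrt{a_t/\rho_j}\,\nabla\rho_j\), set equal to zero
on \(\{\rho_j=0\}\), form a Bessel family.
\end{lemma}
\begin{proof}
Apply (H1) to \(f=\sum c_j\one_{A_j}-c_0\in L^2(\mm)\) for rational \(c\). The
right-hand side of (H1) is a variance, so it is at most \(P_t((f+c_0)^2)\). The
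inequality extends to all \(c\) by continuity. Replacing \(c_j\) with
\(c_j/\sqrt{\rho_j}\) gives the last claim.
\end{proof}

\begin{lemma}\label{lem:bar}
Fix \(y_0,\dots,y_N\in\Y\). For \(p\in[0,\infty)^{N+1}\setminus\{0\}\), put
\(|p|\coloneqq\sum p_j\) and
\[
\beta(p)\coloneqq\bary\Big(\sum_j\frac{p_j}{|p|}\delta_{y_j}\Big),\qquad
V(p)\coloneqq\min_{z\in\Y}\sum_jp_j\,\dy^2(z,y_j).
\]
Let \(\varphi_1,\dots,\varphi_k\) be \(1\)-Lipschitz on \(\Y\). Then for a.e.\
\(p\) the following holds: whenever \(\xi_1,\dots,\xi_k\in\R^{N+1}\) satisfy
\(\sum_i\xi_i\otimes\xi_i\leq{\rm diag}(p)\) as quadratic forms, one has
\[
\sum_{i=1}^k\big(\d_p(\varphi_i\circ\beta)[\xi_i]\big)^2\leq\frac{V(p)}{|p|^2}.
\]
\end{lemma}
\begin{proof}
We first move a small mass to a single point. Given \(\nu\) and \(y\), let
\(\nu'\coloneqq(1-\eps)\nu+\eps\delta_y\), \(r\coloneqq\dy(\bary(\nu),y)\) and
\(\ell\coloneqq\dy(\bary(\nu),\bary(\nu'))\). The first inequality in
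\eqref{eq:bar}, used for \(\nu'\) and then for \(\nu\), gives
\[
(1-\eps)\Var(\nu)+\eps r^2\geq\ell^2+\Var(\nu')
\geq\ell^2+(1-\eps)\big(\Var(\nu)+\ell^2\big)+\eps(r-\ell)^2.
\]
This simplifies to \(\ell\leq\eps r\).

By \eqref{eq:bar}, \(\beta\) is locally Lipschitz. Kirchheim's theorem
\cite{Kir94} provides, for a.e.\ \(p\), a seminorm \({\sf n}_p\) on \(\R^{N+1}\)
such that
\[
\dy(\beta(p+\xi),\beta(p+\xi'))={\sf n}_p(\xi-\xi')+o(\|\xi\|+\|\xi'\|).
\]
Applying \eqref{eq:quad} to the images of small parallelograms, we obtain
\({\sf n}_p(\xi+\xi')^2+{\sf n}_p(\xi-\xi')^2
\leq2{\sf n}_p(\xi)^2+2{\sf n}_p(\xi')^2\). The same inequality for
\(\xi\pm\xi'\) is the reverse one, so \({\sf n}_p^2\) is a quadratic form. By
the first paragraph, the standard basis vectors satisfy
\({\sf n}_p({\rm e}_j)\leq\dy(\beta(p),y_j)/|p|\). Therefore
\[
\sum_i{\sf n}_p(\xi_i)^2\leq\sum_jp_j\,{\sf n}_p({\rm e}_j)^2
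\leq\frac{V(p)}{|p|^2}.
\]
To finish, note that \(|\d_p(\varphi_i\circ\beta)[\xi]|\leq{\sf n}_p(\xi)\) at
points of differentiability.
\end{proof}

Define \(b_t\coloneqq\int_0^ta_s^{-1/2}\,\d s\) and
\(c_t\coloneqq\max\{1,\,2t/a_t,\,b_t^2/(2t)\}\). Then \(c_t\) depends only on
\(K\) and \(t\), and \(c_t\to1\) as \(t\searrow0\).

\begin{proposition}\label{prop:approx}
For every \(u\in L^2(\X;\Y)\) and \(t>0\), one has
\(\B_tu\in W^{1,2}(\X;\Y)\) and
\begin{subequations}\begin{align}
|\d\B_tu|^2&\leq c_t\,e_t(u)\quad\text{a.e.},\label{eq:lower}\\
\E_t(u)&\leq c_t\,\E(u).\label{eq:upper}
\end{align}\end{subequations}
\end{proposition}
\begin{proof}
\textsc{Step 1: Proof of \eqref{eq:lower}.}
By \eqref{eq:lsc}, \eqref{eq:Tlip} and \eqref{eq:elip}, we may assume that
\(u\) is simple. Write \(u=y_j\) on \(A_j\), with \(y_0=o\) and \(A_j,\rho_j\)
as in Lemma \ref{lem:bessel}. The map \(\rho=(\rho_0,\dots,\rho_N)\) takes values
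in the simplex \(\{|p|=1\}\). In the notation of Lemma \ref{lem:bar}, we have
\(\B_tu=\beta\circ\rho\) and \(V\circ\rho\leq2t\,e_t(u)\). In this step \(C\)
denotes constants depending only on \(y_0,\dots,y_N\).

Since \(\rho\) may take values where \(\beta\) is not differentiable, we mollify.
Let \(\kappa_\eps\) be a smooth probability density compactly supported in
\((0,\eps)^{N+1}\). For \(\varphi\) \(1\)-Lipschitz, set
\[
F_\varphi^\eps(p)\coloneqq\int\varphi(\beta(p+q))\,\kappa_\eps(q)\,\d q.
\]
These functions are smooth near the simplex. On the simplex their derivatives
are bounded by \(C\), and they converge uniformly to \(\varphi\circ\beta\) as
\(\eps\searrow0\). In particular, the set
\(\F_\eps\coloneqq\{F^\eps_\varphi\circ\rho\}_\varphi\) is controlled by
\(C\sum_j|\nabla\rho_j|\in L^2(\mm)\).

Given a Bessel family \((v_i)\), let
\(\xi_i\coloneqq\sqrt{a_t}\,(\la\nabla\rho_j,v_i\ra)_{j=0}^N\). By
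\eqref{eq:fisher}, at a.e.\ point we have
\[
\sum_i(c\cdot\xi_i)^2\leq a_t\Big|\sum_jc_j\nabla\rho_j\Big|^2
\leq\sum_jc_j^2\rho_j\quad\text{for every }c\in\R^{N+1}.
\]
Hence \(\sum\xi_i\otimes\xi_i\leq{\rm diag}(\rho+q)\) for all
\(q\in(0,\eps)^{N+1}\). Moreover \(|\rho+q|\geq1\) and
\(V(\rho+q)\leq V(\rho)+C\eps\). The chain rule, Jensen's inequality and Lemma
\ref{lem:bar} now yield
\[
a_t\sum_i\la\nabla(F^\eps_{\varphi_i}\circ\rho),v_i\ra^2
=\sum_i\big(\d_\rho F^\eps_{\varphi_i}[\xi_i]\big)^2
\leq V(\rho)+C\eps\leq2t\,e_t(u)+C\eps.
\]
So \(\F_\eps\) is controlled by the minimum of \(C\sum_j|\nabla\rho_j|\) and
\(\sqrt{c_te_t(u)+C\eps/a_t}\). Letting \(\eps\searrow0\) and using (R3), we
obtain \eqref{eq:lower}.

\textsc{Step 2: Proof of \eqref{eq:upper}.}
Let \(u\in W^{1,2}(\X;\Y)\). Take a simple map \(w\), with \(w=y_j\) on \(A_j\)
and \(y_0=o\) as above. Put \(f_j\coloneqq\dy(u,y_j)\),
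\(\rho_j^s\coloneqq P_s\one_{A_j}\) and
\[
I(s)\coloneqq\int\sum_{j=0}^N\rho_j^sf_j^2\,\d\mm
=\int\dy^2(u(x),w(x'))\,\d\pi_s(x,x').
\]
By \eqref{eq:quad}, the functions \(g_j\coloneqq f_j^2-f_0^2-\dy^2(o,y_j)\)
belong to \(W^{1,2}(\X)\). Since \(\sum_j\rho_j^s=1\) and the heat flow
preserves mass, \(I(s)\) differs from \(\sum_{j\geq1}\int\rho_j^sg_j\,\d\mm\) by
a constant. Thus \(I\) is continuous on \([0,\infty)\), with
\(I(0)=\D^2(u,w)\), and of class \(C^1\) on \((0,\infty)\), with
\[
I'(s)=-\int\sum_{j=1}^N\la\nabla\rho_j^s,\nabla g_j\ra\,\d\mm
=-2\int\sum_{j=0}^Nf_j\la\nabla\rho_j^s,\nabla f_j\ra\,\d\mm.
\]
Let \((v_j)\) be the Bessel family given by Lemma \ref{lem:bessel} at time
\(s\). The definition of \(|\d u|\) gives
\(\sum_j\la\nabla f_j,v_j\ra^2\leq|\d u|^2\), and consequently
\[
|I'(s)|\leq\frac2{\sqrt{a_s}}\int\sum_j\sqrt{\rho_j^s}\,f_j\,
|\la\nabla f_j,v_j\ra|\,\d\mm\leq\frac2{\sqrt{a_s}}\sqrt{I(s)}\sqrt{2\E(u)}.
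\]
Integration gives \(\sqrt{I(t)}\leq\D(u,w)+b_t\sqrt{2\E(u)}\). As \(w\to u\),
this becomes \(4t\,\E_t(u)\leq2b_t^2\,\E(u)\), which implies \eqref{eq:upper}.
\end{proof}

In particular, a formula of Korevaar--Schoen type holds in infinite dimension.

\begin{corollary}\label{cor:KS}
For every \(u\in L^2(\X;\Y)\), one has \(\B_tu\to u\) and \(\E_t(u)\to\E(u)\) as
\(t\searrow0\). If \(\E(u)<\infty\), then \(\sqrt{e_t(u)}\to|\d u|\) in
\(L^2(\mm)\).
\end{corollary}
\begin{proof}
We have \(t\,\E_t(u)\to0\): for simple maps by the strong continuity of \(P_t\)
in \(L^1(\mm)\), and in general by \eqref{eq:elip}. Hence \(\B_tu\to u\). By
\eqref{eq:lower} and \eqref{eq:lsc}, if \(\sqrt{e_t(u)}\) has a weak limit point
\(G\) in \(L^2(\mm)\), then \(u\in W^{1,2}(\X;\Y)\) and \(G\geq|\d u|\). Since
\(\lims_t\E_t(u)\leq\E(u)\) by \eqref{eq:upper}, both remaining claims follow.
\end{proof}

Next we approximate the resolvent. Given \(\lambda,\tau>0\), put
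\(\theta\coloneqq\tau/(\lambda+\tau)\). By \eqref{eq:Tlip}, the map
\(\T_{\tau,\theta}(u,\cdot)\) has a unique fixed point \(\J_\lambda^\tau u\),
and its \(k\)-th iterate at the constant map \(o\) lies within
\((1-\theta)^k\D(u,o)\) of \(\J_\lambda^\tau u\).

\begin{proposition}\label{prop:res}
There is a function \(\omega\), depending only on \(K\) and \(\lambda\), with
\(\omega(\tau)\to0\) as \(\tau\searrow0\) and with the following property. For
every \(u\in L^2(\X;\Y)\), both \(\J^\tau_\lambda u\) and
\(\B_\tau\J^\tau_\lambda u\) lie within \(\omega(\tau)\D(u,o)\) of
\(\J_\lambda u\). Moreover,
\(2\lambda\,\E_\tau(\J^\tau_\lambda u)\leq\D^2(u,o)\).
\end{proposition}
\begin{proof}
The functional
\[
Q(v,w)\coloneqq\frac1{4\tau}\int\dy^2(v(x),w(x'))\,\d\pi_\tau(x,x')
+\frac{\D^2(v,u)+\D^2(w,u)}{4\lambda}
\]
is continuous, symmetric and strongly convex on the \(\CAT(0)\) space
\(L^2(\X;\Y)^2\). Its unique minimiser therefore has the form \((w,w)\).
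Minimising \(Q(\cdot,w)\) pointwise, we find \(w=\T_{\tau,\theta}(u,w)\). Hence
\(w=\J_\lambda^\tau u\), and this map minimises
\(\Phi_\lambda^\tau\coloneqq\E_\tau+\D^2(\cdot,u)/(2\lambda)\).

Let \(M\coloneqq\D(u,o)\) and \(r\coloneqq\sqrt{2\tau/\lambda}\). Comparison
with the constant map \(o\) shows that the minima of \(\Phi_\lambda\) and
\(\Phi_\lambda^\tau\) are at most \(M^2/(2\lambda)\). This gives the last claim,
as well as \(\D(w,u)\leq M\) and, by \eqref{eq:elip}, \(\D(\B_\tau w,w)\leq rM\).
Using \eqref{eq:lower} and then \eqref{eq:upper}, we get
\[
\Phi_\lambda(\B_\tau w)-\frac{(2r+r^2)M^2}{2\lambda}
\leq c_\tau\Phi_\lambda^\tau(w)\leq c_\tau\Phi_\lambda^\tau(\J_\lambda u)
\leq c_\tau^2\min\Phi_\lambda.
\]
By \eqref{eq:strconv}, we can take
\(\omega(\tau)\coloneqq r+\sqrt{c_\tau^2-1+2r+r^2}\).
\end{proof}

\section{Gamma-convergence of Dirichlet energies}
Throughout this section, \(n\) ranges over \(\N\cup\{\infty\}\) and we assume the
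following.
\begin{itemize}
\item[(A1)] The \(\RCD(K,\infty)\) spaces \((\X_n,\sfd,\mm_n)\) are
isometrically embedded in a complete separable space \((\Z,\sfd)\), and
\(\int\eta\,\d\mm_n\to\int\eta\,\d\mm_\infty\) for every bounded continuous
\(\eta\) with bounded support.
\item[(A2)] The \(\CAT(0)\) spaces \(\Y_n\) are isometrically embedded in a
Banach space \(\mathbb W\), with base point \(o=0\), and every
\(y\in\Y_\infty\) is the limit of a sequence \(y^n\in\Y_n\).
\end{itemize}
Condition (A1) is the pointed measured Gromov convergence of \cite{GMS15}. By
the Kuratowski embedding, (A2) covers a fixed target as well as pointed
Gromov--Hausdorff converging targets. The symbols \(\E\), \(P_t\), \(\h_t\) and
so on refer to the spaces on which their argument is defined.

A \emph{step map} is a finite sum \(s=\sum_{j=1}^Ny_j\one_{A_j}\), where
\(y_j\in\mathbb W\) and the \(A_j\subseteq\Z\) are disjoint bounded Borel sets
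with \(\mm_\infty(\partial A_j)=0\). In the spirit of \cite{KuS08}, we say that
\(u_n\in L^2(\mm_n;\mathbb W)\) converge to \(u\in L^2(\mm_\infty;\mathbb W)\),
and write \(u_n\to u\), if
\[
\|u_n-s\|_{L^2(\mm_n)}\to\|u-s\|_{L^2(\mm_\infty)}
\quad\text{for every step map }s.
\]
For \(\mathbb W=\R\) this is the \(L^2\)-strong convergence of \cite{GMS15}, and
it is proved in \cite[Section 6]{GMS15} that \(f_n\to f\) implies
\(P_tf_n\to P_tf\).

Each step map converges to itself, and the \(\Y_\infty\)-valued ones are dense
in \(L^2(\X_\infty;\Y_\infty)\). The triangle inequality then gives the
following properties.
\begin{itemize}
\item[(C1)] If for every \(\eps>0\) there are \(v_n\to v\) with
\(\|u-v\|\leq\eps\) and \(\lims_n\|u_n-v_n\|\leq\eps\), then \(u_n\to u\).
\item[(C2)] If \(u_n\in L^2(\X_n;\Y_n)\) converge to
\(u\in L^2(\X_\infty;\Y_\infty)\), then they can be approximated as in (C1) by
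step maps \(\sum y_j^n\one_{A_j}\to\sum y_j^\infty\one_{A_j}\), where
\(\Y_n\ni y_j^n\to y_j^\infty\in\Y_\infty\).
\item[(C3)] If \(u_n\to u\) and \(v_n\to v\), then
\(\int\chi\|u_n-v_n\|^2\,\d\mm_n\to\int\chi\|u-v\|^2\,\d\mm_\infty\) for every
bounded continuous \(\chi\).
\end{itemize}
A diagonal argument with step maps as in (C2) also shows that every
\(u\in L^2(\X_\infty;\Y_\infty)\) is the limit of some sequence
\(u_n\in L^2(\X_n;\Y_n)\). In the rest of the section, maps indexed by \(n\)
belong to \(L^2(\X_n;\Y_n)\) and their limits to \(L^2(\X_\infty;\Y_\infty)\).

\begin{lemma}\label{lem:stab}
Let \(u_n\to u\), \(v_n\to v\), \(t>0\) and \(\theta\in[0,1)\). Then
\(e_t(u_n)\mm_n\to e_t(u)\mm_\infty\) narrowly, and
\(\T_{t,\theta}(u_n,v_n)\to\T_{t,\theta}(u,v)\).
\end{lemma}
\begin{proof}
By (C1), (C2), \eqref{eq:Tlip} and \eqref{eq:elip}, it suffices to treat
\(u_n=\sum y_j^n\one_{A_j}\) and \(v_n=\sum y_j^n\one_{A_j'}\), where some sets
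may be empty. Then \(e_t(u_n)\) is a linear combination, with convergent
coefficients, of the functions \(\one_{A_j}\), \(P_t\one_{A_k}\) and
\(\one_{A_j}P_t\one_{A_k}\). Their integrals against bounded continuous
functions with bounded support converge, because the heat flows do. Their total
integrals converge too, because \(P_t\) preserves mass. This proves the first
claim.

Let \(\Sigma\coloneqq\{p\in[0,1]^N:\sum p_j\leq1\}\), and for \(p\in\Sigma\) put
\[
\beta_n(p)\coloneqq\bary\Big(\big(1-\textstyle\sum_jp_j\big)\delta_o
+\sum_jp_j\delta_{y_j^n}\Big)\in\Y_n.
\]
The maps \(\beta_n\) are equi-Lipschitz and vanish at \(0\). We claim that they
converge pointwise to \(\beta_\infty\). Fix a non-principal ultrafilter. The
ultralimit of \((\Y_n,o)\) is a complete \(\CAT(0)\) space, and by (A2) it
contains an isometric copy of \(\Y_\infty\), which is closed and convex. The
point represented by \((\beta_n(p))_n\) is the barycentre, in the ultralimit, of
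the measure defining \(\beta_\infty(p)\). Projecting onto \(\Y_\infty\) does not
increase the distances to \(o\) and \(y_j^\infty\), so this barycentre is
\(\beta_\infty(p)\). The ultrafilter was arbitrary, whence the claim.

Now \(\T_{t,\theta}(u_n,v_n)=\beta_n\circ q_n\), where the \(\Sigma\)-valued
maps \(q_n\coloneqq(\theta\one_{A_j}+(1-\theta)P_t\one_{A_j'})_{j=1}^N\) on
\(\X_n\) converge to \(q_\infty\). For a \(\Sigma\)-valued step map \(s\), the
claim gives \(\beta_n\circ s\to\beta_\infty\circ s\). Taking \(s\) close to
\(q_\infty\), we conclude by (C1).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Then the following statements hold.
\begin{itemize}
\item[\(\rm i)\)] \textsc{\(\Gamma\)-lim inf.} If \(u_n\to u\), then
\(\E(u)\leq\limi_n\E(u_n)\). If in addition \(\sup_n\E(u_n)<\infty\), then for
every lower semicontinuous \(\eta\colon\Z\to[0,+\infty]\) one has
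\begin{equation}\label{eq:locliminf}
\int\eta|\d u|^2\,\d\mm_\infty
\leq\limi_{n\to\infty}\int\eta|\d u_n|^2\,\d\mm_n.
\end{equation}
\item[\(\rm ii)\)] \textsc{\(\Gamma\)-lim sup.} For every
\(u\in L^2(\X_\infty;\Y_\infty)\) there are \(u_n\to u\) with
\(\E(u_n)\to\E(u)\). If \(\E(u)<\infty\), then for any such sequence
\(|\d u_n|^2\mm_n\to|\d u|^2\mm_\infty\) narrowly.
\item[\(\rm iii)\)] \textsc{Resolvents and flows.} If \(u_n\to u\), then for all
\(\lambda,t>0\) one has
\[
\J_\lambda u_n\to\J_\lambda u,\qquad\h_tu_n\to\h_tu,\qquad
\E(\h_tu_n)\to\E(\h_tu).
\]
\end{itemize}
\end{theorem}
\begin{proof}
\textsc{Step 1: Lower bound.}
Lemma \ref{lem:stab} and \eqref{eq:upper} give
\[
\E_t(u)=\lim_{n\to\infty}\E_t(u_n)\leq c_t\limi_{n\to\infty}\E(u_n).
\]
Letting \(t\searrow0\) and using Corollary \ref{cor:KS}, we obtain the first
part of i).

\textsc{Step 2: Recovery sequences.}
Given \(u\), pick any \(\bar u_n\to u\). If \(\E(u)=\infty\), this is a recovery
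sequence by Step 1. Suppose \(\E(u)<\infty\). Narrow convergence is metrisable,
so by Lemma \ref{lem:stab} and Corollary \ref{cor:KS} there are \(t_n\to0\) such
that \(e_{t_n}(\bar u_n)\mm_n\to|\d u|^2\mm_\infty\) narrowly. Put
\(v_n\coloneqq\B_{t_n}\bar u_n\). Then \(v_n\to u\) by \eqref{eq:elip}, and
\(|\d v_n|^2\leq c_{t_n}e_{t_n}(\bar u_n)\) by \eqref{eq:lower}. By Step 1, the
integral of the difference between the two sides tends to zero. Therefore
\(|\d v_n|^2\mm_n\to|\d u|^2\mm_\infty\) narrowly.

\textsc{Step 3: Localisation.}
By monotone convergence and homogeneity, it is enough to prove
\eqref{eq:locliminf} for \(\eta\in\LIP(\Z)\) with \(0\leq\eta\leq1\). Take
\(v_n\) as in Step 2. Since \(\D(u_n,v_n)\to0\), we have
\([v_n,u_n]_\eta\to u\). Step 1 and Lemma \ref{lem:glue} give
\[
\int|\d u|^2\,\d\mm_\infty\leq\limi_{n\to\infty}
\int\big((1-\eta)|\d v_n|^2+\eta|\d u_n|^2\big)\,\d\mm_n,
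\]
and \eqref{eq:locliminf} follows from Step 2. If also \(\E(u_n)\to\E(u)\), then
\eqref{eq:locliminf} implies narrow convergence. This completes the proof of i)
and ii).

\textsc{Step 4: Resolvents and flows.}
By Lemma \ref{lem:stab} and induction, the iterates of
\(\T_{\tau,\theta}(u_n,\cdot)\) at \(o\) converge to those of
\(\T_{\tau,\theta}(u,\cdot)\). Since \(\D(u_n,o)\) is bounded, (C1) gives
\(\J_\lambda^\tau u_n\to\J_\lambda^\tau u\). Proposition \ref{prop:res} and (C1)
then give \(\J_\lambda u_n\to\J_\lambda u\).

If \(\sup_n\E(u_n)<\infty\), the first estimate in \eqref{eq:flow} now yields
\(\h_tu_n\to\h_tu\). In general, apply this to a recovery sequence of a map of
finite energy close to \(u\), and use that \(\h_t\) is a contraction. Finally,
let \(w_n\) be a recovery sequence for \(\h_tu\). By the second estimate in
\eqref{eq:flow},
\[
\E(\h_tu_n)\leq\E(w_n)+t^{-1}\D(u_n,o)\,\D(\h_tu_n,w_n)\longrightarrow\E(\h_tu).
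\]
The opposite inequality follows from i).
\end{proof}

For convex functionals on a Hilbert space, \(\Gamma\)-convergence together with
the convergence of the resolvents amounts to Mosco-convergence. Theorem
\ref{thm:main} is thus the counterpart for maps of \cite[Theorem 6.8]{GMS15}.

Let \(\Omega\subseteq\Z\) be open. Write \(C\Subset\Omega\) if \(C\) is closed,
bounded and at positive distance from \(\Z\setminus\Omega\). A map \(u\) of
finite energy is \emph{harmonic in \(\Omega\)} if \(\E(u)\leq\E(w)\) whenever
\(w=u\) a.e.\ outside some \(C\Subset\Omega\).

\begin{corollary}\label{cor:harm}
Assume {\rm(A1)} and {\rm(A2)}. Let \(u_n\) be harmonic in \(\Omega\), with
\(u_n\to u\) and \(\sup_n\E(u_n)<\infty\). Then \(u\) is harmonic in \(\Omega\),
and \(\int\eta|\d u_n|^2\,\d\mm_n\to\int\eta|\d u|^2\,\d\mm_\infty\) for every
Lipschitz \(\eta\colon\Z\to[0,1]\) with \({\rm spt}(\eta)\Subset\Omega\).
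\end{corollary}
\begin{proof}
Let \(w\) have finite energy and agree with \(u\) outside \(C\Subset\Omega\), and
let \(w_n\) be a recovery sequence for \(w\). Take \(\eta\) as in the statement,
equal to \(1\) on a neighbourhood of \(C\). By (C3), the functions
\(|\nabla\eta|\,\|u_n-w_n\|\) have \(L^2(\mm_n)\)-norm tending to zero. Comparing
\(u_n\) with \([u_n,w_n]_\eta\) through Lemma \ref{lem:glue}, we get
\[
\lims_{n\to\infty}\int\eta|\d u_n|^2\,\d\mm_n
\leq\lim_{n\to\infty}\int\eta|\d w_n|^2\,\d\mm_n=\int\eta|\d w|^2\,\d\mm_\infty.
\]
By \eqref{eq:locliminf} and locality, \(\E(u)\leq\E(w)\). The choice \(w=u\),
\(C=\emptyset\) gives the second claim.
\end{proof}

The following example shows that the \(\CAT(0)\) assumption cannot be replaced
by smoothness of the target.

\begin{example}\label{ex:K3}
The Kummer construction \cite{Don12} provides Ricci-flat K3 surfaces \(\X_n\)
converging, without collapse, to \(\X_\infty=\mathbb T^4/\{\pm1\}\), where
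\(\mathbb T^4=\R^4/2\pi\mathbb Z^4\). Take \(\R{\rm P}^3\) as a fixed target and
let \(S(x)\coloneqq(\sin x_1,\dots,\sin x_4)\). The map
\(u([x])\coloneqq[S(x)]\) is smooth away from the sixteen singular points. Its
differential is bounded by a multiple of the inverse distance from them, so
\(\E(u)<\infty\).

Suppose that \(u_n\to u\) with bounded energies. On balls, \(u_n\) has a Sobolev
lifting to \(\mathbb S^3\), unique up to sign \cite{BC07}. Since \(\X_n\) is
simply connected, there is a global lifting, with the same energy. By the
compactness theorem for Sobolev functions in \cite[Section 6]{GMS15}, a
subsequence of the liftings converges to a Sobolev lifting \(\tilde u\) of
\(u\). The function \(x\mapsto\tilde u([x])\cdot S(x)/|S(x)|\) is locally Sobolev
on the connected set \(\{S\neq0\}\) and takes the values \(\pm1\), so it is
constant. But it is odd, a contradiction. Thus \(u\) has no recovery sequence.
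\end{example}

\section{Gradient estimates and the Bochner inequality}
We return to a single \(\RCD(K,\infty)\) space \(\X\) and a single \(\CAT(0)\)
space \(\Y\). By Proposition \ref{prop:res}, estimates for the flow reduce to
estimates for one barycentric step. These follow from the next lemma.

\begin{lemma}\label{lem:hodge}
If \(\F\subseteq W^{1,2}(\X)\) is controlled by \(G\), then \(P_t\F\) is
controlled by \(e^{-Kt}P_tG\).
\end{lemma}
\begin{proof}
Fix \(f_1,\dots,f_k\in\F\) and a unit vector \(c\in\R^k\), and put
\(w_i\coloneqq c_i\nabla f_i\). Choose a measurable field \(O\) of orthogonal
matrices diagonalising the Gram matrix of \((w_i)\). The fields
\(z_l\coloneqq\sum_iO_{il}w_i\) are pairwise orthogonal. Hence
\(\bar v_i\coloneqq\sum_lO_{il}z_l/|z_l|\), with \(0/0=0\), is a Bessel family,
and
\[
\sum_l|z_l|=\sum_i\la w_i,\bar v_i\ra\leq G.
\]
Let \(\eps>0\). Since \(|w_i|\leq G\), we can approximate \(O\) by constant
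orthogonal matrices \(O^a\) on the sets \(A_a\) of a finite partition, in such a
way that \(z_l^a\coloneqq\one_{A_a}\sum_iO^a_{il}w_i\) satisfy
\(\sum_{a,l}|z_l^a|\leq(1+\eps)G\). Note that \(w_i=\sum_{a,l}O_{il}^az_l^a\).
For any Bessel family \((v_i)\), property (H3) gives
\[
\sum_ic_i\la\nabla P_tf_i,v_i\ra
=\sum_{a,l}\Big\la H_tz_l^a,\sum_iO_{il}^av_i\Big\ra
\leq\sum_{a,l}|H_tz_l^a|\leq(1+\eps)e^{-Kt}P_tG.
\]
As \(\eps\) and \(c\) are arbitrary, the lemma follows.
\end{proof}

For \(1+\lambda K>0\), let \(R_\lambda\coloneqq(1+\lambda K-\lambda\Delta)^{-1}
=\int_0^\infty e^{-(1+\lambda K)s}P_{\lambda s}\,\d s\).

\begin{theorem}\label{thm:BE}
Let \(t,\lambda>0\), with \(1+\lambda K>0\). For every \(u\in W^{1,2}(\X;\Y)\)
one has
\begin{equation}\label{eq:BE}
|\d\J_\lambda u|\leq R_\lambda|\d u|,\qquad
|\d\h_tu|\leq e^{-Kt}P_t|\d u|\quad\text{a.e.}
\end{equation}
For every \(u\in L^2(\X;\Y)\) one has
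\begin{equation}\label{eq:reg}
a_t|\d\h_tu|^2\leq P_t\big(\dy^2(u,o)\big)-\dy^2(\h_tu,o)\quad\text{a.e.}
\end{equation}
In particular, if \(\dy(u,o)\leq M\), then \(\h_tu\) has an
\((M/\sqrt{a_t})\)-Lipschitz representative.
\end{theorem}
\begin{proof}
\textsc{Step 1: Proof of \eqref{eq:BE}.}
Let \(v\in W^{1,2}(\X;\Y)\) and \(\theta=\tau/(\lambda+\tau)\). By
\eqref{eq:bar}, Lemma \ref{lem:dom} applies to the map \(\T_{\tau,\theta}(u,v)\)
and the functions \(\theta\,\varphi\circ u+(1-\theta)P_\tau(\psi\circ v)\), with
\(\varphi,\psi\in\Lambda\). By Lemma \ref{lem:hodge} and (R1), we obtain
\[
|\d\T_{\tau,\theta}(u,v)|\leq\theta|\d u|+(1-\theta)e^{-K\tau}P_\tau|\d v|.
\]
For small \(\tau\) we have \((1-\theta)e^{-K\tau}<1\). Iterating from \(v=o\) and
using \eqref{eq:lsc},
\[
|\d\J_\lambda^\tau u|
\leq\theta\sum_{j\geq0}\big((1-\theta)e^{-K\tau}P_\tau\big)^j|\d u|
=\Big(1+\lambda\,\frac{1-e^{-K\tau}P_\tau}\tau\Big)^{-1}|\d u|.
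\]
By the spectral theorem, the right-hand side tends to \(R_\lambda|\d u|\) in
\(L^2(\mm)\) as \(\tau\searrow0\). Proposition \ref{prop:res} and \eqref{eq:lsc}
give the first inequality. The second follows by iteration, since
\(R_{t/k}^k\to e^{-Kt}P_t\) strongly.

\textsc{Step 2: A resolvent version of \eqref{eq:reg}.}
We shall use the following consequence of \eqref{eq:lsc}. If \(w_k\to w\) with
bounded energies, and \(\zeta_k\geq0\) are uniformly bounded and tend to
\(\zeta\) in \(L^2(\mm)\), then
\begin{equation}\label{eq:wlsc}
\int\zeta|\d w|^2\,\d\mm\leq\limi_{k\to\infty}\int\zeta_k|\d w_k|^2\,\d\mm.
\end{equation}
Indeed, along a subsequence realising the lower limit,
\(|\d w_k|\rightharpoonup G\geq|\d w|\) and
\(\sqrt{\zeta_k}|\d w_k|\rightharpoonup\sqrt\zeta G\).

Let \(u\in L^2(\X;\Y)\) and \(w_\tau\coloneqq\J_\lambda^\tau u\). The point
\(w_\tau(x)\) is the barycentre of
\(\theta\delta_{u(x)}+(1-\theta)(w_\tau)_*p_{\tau,x}\), and
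\((1-\theta)\tau=\lambda\theta\). Hence \eqref{eq:bar} gives
\[
\dy^2(w_\tau,o)+2\lambda\theta\,e_\tau(w_\tau)
\leq\theta\,\dy^2(u,o)+(1-\theta)P_\tau\dy^2(w_\tau,o).
\]
Set \(S^\tau\coloneqq\theta\sum_{j\geq0}(1-\theta)^jP_{j\tau}\). Iterating in
\(L^1(\mm)\) and using \eqref{eq:lower}, we deduce
\[
\dy^2(w_\tau,o)+2\lambda c_\tau^{-1}S^\tau|\d\B_\tau w_\tau|^2
\leq S^\tau\dy^2(u,o).
\]
The symmetric Markov operators \(S^\tau\) converge strongly in \(L^2(\mm)\) to
\(S_\lambda\coloneqq(1-\lambda\Delta)^{-1}\). Test against non-negative functions
in \(L^1\cap L^\infty(\mm)\) and let \(\tau\searrow0\). Proposition
\ref{prop:res} and \eqref{eq:wlsc} yield
\begin{equation}\label{eq:resreg}
\dy^2(\J_\lambda u,o)+2\lambda S_\lambda|\d\J_\lambda u|^2
\leq S_\lambda\dy^2(u,o).
\end{equation}

\textsc{Step 3: Conclusion.}
Let \(\lambda=t/k\), with \(1+2\lambda K>0\), and put
\(u_j\coloneqq\J_\lambda^ju\). The Cauchy--Schwarz inequality gives
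\((1+2\lambda K)(R_\lambda f)^2\leq S_\lambda(f^2)\). By Step 1, it follows that
\((1+2\lambda K)^{k-j}|\d u_k|^2\leq S_\lambda^{k-j}|\d u_j|^2\) for
\(1\leq j\leq k\). Iterating \eqref{eq:resreg}, we arrive at
\[
\dy^2(u_k,o)+\Big(2\lambda\sum_{i=0}^{k-1}(1+2\lambda K)^i\Big)
S_\lambda|\d u_k|^2\leq S_\lambda^k\dy^2(u,o).
\]
The factor in parentheses tends to \(a_t\) as \(k\to\infty\). Integrating, we see
that \(\E(u_k)\) is bounded, so \eqref{eq:wlsc} gives \eqref{eq:reg} as in Step
2. The last claim follows by taking Lipschitz representatives of
\(\varphi\circ\h_tu\) for \(\varphi\in\Lambda\).
\end{proof}

\begin{corollary}\label{cor:poinc}
If \(K>0\) and \(\mm(\X)=1\), then
\(K\,\Var(u_*\mm)\leq\int|\d u|^2\,\d\mm\) for all \(u\in W^{1,2}(\X;\Y)\).
\end{corollary}
\begin{proof}
By \eqref{eq:BE}, the function \(E(t)\coloneqq\E(\h_tu)\) satisfies
\(E'\leq-2KE\). As long as \(E>0\), the speed of the flow is
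\(\sqrt{-E'}\leq-E'/\sqrt{2KE}\). So the trajectory has length at most
\(\sqrt{2\E(u)/K}\). Its limit has zero energy, and is therefore a constant map.
\end{proof}
The constant is optimal, as linear functions on Gaussian spaces show.
\medskip

To state the Bochner inequality, we need to pair \(\d u\) with the direction
pointing from \(u\) to another map. For \(u\in W^{1,2}(\X;\Y)\) and \(z\in\Y\),
put \(X_z\coloneqq-\dy(u,z)\nabla\dy(u,z)\). Then \(|X_z|\leq\dy(u,z)|\d u|\),
and \eqref{eq:quad} gives \(|X_z-X_{z'}|\leq\dy(z,z')|\d u|\). For a simple map
\(v\), define \(\Theta(u,v)\coloneqq X_z\) on \(\{v=z\}\). This extends by
continuity to a map \(\Theta(u,\cdot)\colon L^2(\X;\Y)\to L^1(T\X)\) satisfying
\begin{equation}\label{eq:theta}
|\Theta(u,v)|\leq\dy(u,v)|\d u|,\qquad
|\Theta(u,v)-\Theta(u,v')|\leq\dy(v,v')|\d u|.
\end{equation}
For \(\Y=\R\) one has \(\Theta(u,v)=(v-u)\nabla u\).

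\begin{lemma}\label{lem:lap}
Suppose \(\E(u)<\infty\) and \(|\partial\E|(u)<\infty\). Then the limits
\[
|\Delta u|\coloneqq\lim_{\lambda\searrow0}\frac{\dy(u,\J_\lambda u)}\lambda
\ \text{ in }L^2(\mm),\qquad
\la\Delta u,\d u\ra\coloneqq\lim_{\lambda\searrow0}
\frac{\Theta(u,\J_\lambda u)}\lambda\ \text{ in }L^1(T\X)
\]
exist. Moreover, for every \(w\in L^2(\X;\Y)\) one has
\begin{equation}\label{eq:subdiff}
\E(w)\geq\E(u)-\int|\Delta u|\,\dy(u,w)\,\d\mm.
\end{equation}
\end{lemma}
\begin{proof}
We first show that \(\Theta(u,v_s)=s\,\Theta(u,v)\) for \(v_s\coloneqq[u,v]_s\).
For \(y=u(x)\) and any \(y'\in\Y\), inequality \eqref{eq:cat} gives
\[
\dy^2(y',v_s(x))-\dy^2(y,v_s(x))-s\big(\dy^2(y',v(x))-\dy^2(y,v(x))\big)
\leq\dy^2(y,y').
\]
Fix \(\eps>0\). Cover \(\X\) by countably many Borel sets \(A\) such that
\(u(A)\) has diameter at most \(\eps\) and, for some \(z,z'\in\Y\), both
\(\dy(v,z)\) and \(\dy(v_s,z')\) are at most \(\eps\) on \(A\). By the last
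inequality and \eqref{eq:quad}, the function
\(\dy^2(\cdot,z')-s\,\dy^2(\cdot,z)\) is \(5\eps\)-Lipschitz on \(u(A)\).
Extending it from \(u(A)\) and using locality, we get
\(2|X_{z'}-sX_z|\leq5\eps|\d u|\) on \(A\). Hence
\(|\Theta(u,v_s)-s\Theta(u,v)|\leq5\eps|\d u|\), which proves the identity.

Put \(u_\lambda\coloneqq\J_\lambda u\) and
\(m(\lambda)\coloneqq(\min\Phi_\lambda-\E(u))/\lambda\), so that
\(m\geq-|\partial\E|^2(u)/2\). For \(\lambda<\mu\), let
\(v\coloneqq[u,u_\mu]_{\lambda/\mu}\). Convexity gives
\(\Phi_\lambda(v)-\E(u)\leq\lambda m(\mu)\), and so by \eqref{eq:strconv}
\[
\lambda^{-2}\,\D^2(v,u_\lambda)\leq2\big(m(\mu)-m(\lambda)\big).
\]
Thus \(m\) is monotone, and the right-hand side vanishes as
\(\lambda,\mu\searrow0\). Since \(\dy(u,v)/\lambda=\dy(u,u_\mu)/\mu\) and
\(\Theta(u,v)/\lambda=\Theta(u,u_\mu)/\mu\), both families in the statement are
Cauchy, by \eqref{eq:theta}.

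Finally, compare \(\Phi_\lambda(u_\lambda)\) with
\(\Phi_\lambda([u_\lambda,w]_s)\) and let \(s\searrow0\). This gives
\[
\E(w)\geq\E(u_\lambda)
-\int\frac{\dy(u,u_\lambda)}\lambda\,\dy(u_\lambda,w)\,\d\mm,
\]
and \eqref{eq:subdiff} follows as \(\lambda\searrow0\).
\end{proof}
The notation reflects the definition of \(\Delta u\) as the direction of steepest
descent of \(\E\), due to Gigli--Nobili \cite{GN21}. For \(\Y=\R\), the two
limits are \(|\Delta u|\) and \(\Delta u\,\nabla u\) in the usual sense. The next
lemma replaces integration by parts.

\begin{lemma}\label{lem:var}
Let \(u,v\in W^{1,2}(\X;\Y)\) and \(\phi\in\LIP(\X)\), with \(0\leq\phi\leq1\).
Then, as \(\eps\searrow0\),
\[
\E([u,v]_{\eps\phi})\leq\E(u)+\eps\int\Big(\phi\,\frac{|\d v|^2-|\d u|^2}2
+\la\nabla\phi,\Theta(u,v)\ra\Big)\d\mm+O(\eps^2).
\]
\end{lemma}
\begin{proof}
Put \(\eta\coloneqq\eps\phi\), \(w\coloneqq[u,v]_\eta\) and
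\(g\coloneqq\dy(u,v)\). By Lemma \ref{lem:dom},
\(|\nabla g|\leq|\d u|+|\d v|\). Assume first that \(u,v\) are bounded. Let
unprimed quantities be evaluated at \(x\) and primed ones at \(x'\), and set
\(\alpha\coloneqq\dy^2(v,u')-g^2\) and \(\alpha'\coloneqq\dy^2(v',u)-g'^2\).
Applying \eqref{eq:cat} in both arguments, we get
\[\begin{split}
\dy^2(w,w')\leq{}&(1-\eta)(1-\eta')\dy^2(u,u')+\eta\eta'\dy^2(v,v')\\
&+\eta(1-\eta')\alpha+\eta'(1-\eta)\alpha'+(\eta-\eta')(\eta g^2-\eta'g'^2).
\end{split}\]
By \eqref{eq:quad}, \(\alpha+\alpha'\leq\dy^2(u,u')+\dy^2(v,v')\). With
\(\bar\eta\coloneqq(\eta+\eta')/2\geq\eta\eta'\), this leads to
\[
\dy^2(w,w')\leq(1-\bar\eta)\dy^2(u,u')+\bar\eta\,\dy^2(v,v')
+(\eta-\eta')\Big(\frac{\alpha-\alpha'}2+\eta g^2-\eta'g'^2\Big).
\]
We integrate against the symmetric measure \(\pi_t/(4t)\) and let
\(t\searrow0\). By Corollary \ref{cor:KS} and polarisation, for
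\(f\in W^{1,2}(\X)\) we have
\begin{equation}\label{eq:polar}
\frac1{2t}\int(\eta-\eta')(f-f')\,\d p_{t,x}(x')\to\la\nabla\eta,\nabla f\ra
\quad\text{in }L^1(\mm).
\end{equation}
By symmetry, the term containing \(\alpha-\alpha'\) equals
\(\frac1{4t}\int(\eta-\eta')\alpha\,\d\pi_t\). We claim that it tends to
\(\int\la\nabla\eta,\Theta(u,v)\ra\,\d\mm\). If \(v\) is replaced in \(\alpha\)
by a simple map \(\tilde v\), this is \eqref{eq:polar} for
\(f=\dy^2(u,z)-\dy^2(o,z)\) on each set \(\{\tilde v=z\}\). By \eqref{eq:quad},
the replacement changes the term by at most
\(\int\sqrt{e_t(\eta)e_t(u)}\,\dy(v,\tilde v)\,\d\mm\). This tends to
\(\int|\nabla\eta||\d u|\,\dy(v,\tilde v)\,\d\mm\), which can be made arbitrarily
small. The claim follows, and we obtain
\[
\E(w)\leq\int\Big(\frac{(1-\eta)|\d u|^2+\eta|\d v|^2}2
+\la\nabla\eta,\Theta(u,v)\ra+\frac12\la\nabla\eta,\nabla(\eta g^2)\ra\Big)\d\mm.
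\]
The last term contributes at most
\(C_\phi\,\eps^2\int g\,(g+|\d u|+|\d v|)\,\d\mm\). With this bound in place, the
inequality extends to unbounded \(u,v\): project them onto large balls, and use
\eqref{eq:lsc} on the left, and locality, \eqref{eq:theta} and dominated
convergence on the right.
\end{proof}

\begin{theorem}\label{thm:bochner}
Let \(u\in W^{1,2}(\X;\Y)\) satisfy \(|\partial\E|(u)<\infty\). Then
\(|\d u|\in W^{1,2}(\X)\), and for every non-negative \(\phi\in\LIP(\X)\) one has
\[\begin{split}
-\int|\d u|\,\big\la\nabla|\d u|,\nabla\phi\big\ra\,\d\mm\geq{}&
\int\phi\Big(\big|\nabla|\d u|\big|^2+K|\d u|^2\Big)\d\mm\\
&-\int\Big(\phi|\Delta u|^2
+\big\la\nabla\phi,\la\Delta u,\d u\ra\big\ra\Big)\d\mm.
\end{split}\]
\end{theorem}
For smooth maps, the left-hand side is \(\frac12\int\phi\,\Delta|\d u|^2\,\d\mm\)
and the second line is \(\int\phi\la\d u,\d\Delta u\ra\,\d\mm\).
\begin{proof}
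Put \(f\coloneqq|\d u|\), \(f_\lambda\coloneqq R_\lambda f\) and
\(u_\lambda\coloneqq\J_\lambda u\). By \eqref{eq:BE},
\begin{equation}\label{eq:onestep}
\frac{|\d u_\lambda|^2-|\d u|^2}{2\lambda}
\leq\frac{f_\lambda(f_\lambda-f)}\lambda=f_\lambda(\Delta-K)f_\lambda.
\end{equation}
Integrating and using \eqref{eq:subdiff}, we find
\[
\int\big(|\nabla f_\lambda|^2+Kf_\lambda^2\big)\,\d\mm
\leq\int|\Delta u|\,\frac{\dy(u,u_\lambda)}\lambda\,\d\mm,
\]
which stays bounded as \(\lambda\searrow0\). Hence \(f\in W^{1,2}(\X)\), and so
\(f_\lambda\to f\) in \(W^{1,2}(\X)\).

We may assume \(\phi\leq1\). Apply \eqref{eq:subdiff} to
\(w=[u,u_\lambda]_{\eps\phi}\), combine it with Lemma \ref{lem:var}, divide by
\(\eps\lambda\) and let \(\eps\searrow0\). Together with \eqref{eq:onestep}, this
gives
\[
-\int\Big(\phi|\Delta u|\frac{\dy(u,u_\lambda)}\lambda
+\Big\la\nabla\phi,\frac{\Theta(u,u_\lambda)}\lambda\Big\ra\Big)\d\mm
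\leq-\int\big(\la\nabla(\phi f_\lambda),\nabla f_\lambda\ra
+K\phi f_\lambda^2\big)\,\d\mm.
\]
The statement follows by letting \(\lambda\searrow0\), thanks to Lemma
\ref{lem:lap}.
\end{proof}

\section{Infinitesimal Hilbertianity for arbitrary measures}
Our last result is independent of the previous sections. The heat flow of the
\(\RCD\) measure takes over the role that smooth approximation plays on
Riemannian manifolds \cite{LP20}. It can be used with a singular measure because
(H2) holds at every point.

\begin{theorem}\label{thm:UIH}
Let \((\X,\sfd,\mm)\) be an \(\RCD(K,\infty)\) space with
\({\rm spt}(\mm)=\X\). Then \((\X,\sfd,\mu)\) is infinitesimally Hilbertian for
every Borel measure \(\mu\) that is finite on bounded sets.
\end{theorem}
\begin{proof}
Let \(f,g\in\LIP(\X)\). Choose \(\chi\in\LIP(\X)\), with \(0\leq\chi\leq1\),
equal to \(1\) on a neighbourhood of their supports. For \(h=f\pm g\), we have
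\(P_th\to h\) boundedly and at every point as \(t\searrow0\). Therefore
\(\chi P_th\to h\) and \(|P_th|\,\lip(\chi)\to0\) in \(L^2(\mu)\). The Leibniz
inequality for \(\lip\) and (H2) give
\[
\Ch_\mu(h)\leq\limi_{t\searrow0}\frac12\int\chi^2P_t(|\nabla h|^2)\,\d\mu,
\]
where \(\nabla\) is the gradient of \((\X,\sfd,\mm)\). Since this space is
infinitesimally Hilbertian,
\[
\tfrac12|\nabla(f+g)|^2+\tfrac12|\nabla(f-g)|^2
\leq\lip(f)^2+\lip(g)^2\eqqcolon\psi
\]
holds \(\mm\)-a.e., and hence \(p_{t,x}\)-a.e.\ for every \(x\). The function
\(\psi\) is bounded and upper semicontinuous, so \(\lims_tP_t\psi\leq\psi\)
everywhere. By Fatou's lemma,
\[
\Ch_\mu(f+g)+\Ch_\mu(f-g)\leq\int\big(\lip(f)^2+\lip(g)^2\big)\,\d\mu.
\]
Relaxing in \(f\) and \(g\), we obtain
\(\Ch_\mu(f+g)+\Ch_\mu(f-g)\leq2\,\Ch_\mu(f)+2\,\Ch_\mu(g)\) for all
\(f,g\in L^2(\mu)\). Applied to \(f+g\) and \(f-g\), this gives the reverse
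inequality, and the parallelogram rule follows.
\end{proof}

\end{document}
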